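\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\h}{{\rm h}}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\dH}{\dot H}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eqdef}{\overset{\rm def}{=}}
\newcommand{\andf}{\quad\hbox{and}\quad}
\newcommand{\with}{\quad\hbox{with}\quad}

\begin{document}

\title[A short proof of the one component criterion]
{A short proof of the critical one component criterion for the 3-D Navier-Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.-Y. Chemin and P. Zhang proved that if a solution of the 3-D Navier-Stokes system with initial vorticity in $L^{\frac32}$ blows up at a finite time $T^\star$, then none of its components belongs to $L^p([0,T^\star[;\dH^{\frac12+\frac2p})$, for any $p$ in $]4,6[$. We give a short proof of this theorem. We estimate $\p_1v^2-\p_2v^1$ in a norm which is $L^{\frac32}$ in the horizontal variables and $L^2$ in the vertical one. All the nonlinear terms are then handled by product laws in the plane, and they fit into a single Gronwall inequality. The proof applies to every $p$ in $]4,8[$, and it only requires control of the derivatives orthogonal to the chosen direction.
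\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the possible blow up of regular solutions of the incompressible Navier-Stokes system
\[
(NS)\qquad
\left\{\begin{array}{l}
\p_tv+v\cdot\nabla v-\Delta v+\nabla\Pi=0,\qquad (t,x)\in\R^+\times\R^3,\\
\dive v=0,\\
v|_{t=0}=v_0,
\end{array}\right.
\]
for a velocity $v=(v^1,v^2,v^3)$ and a pressure $\Pi$. Its study goes back to J. Leray \cite{Leray}. The system is invariant under the scaling $v\mapsto\lambda v(\lambda^2t,\lambda x)$, and so are the norms of $\dH^{\frac12}$ for the data and of $L^p_t(\dH^{\frac12+\frac2p})$ for the solution. We work with the solutions given by the following classical theorem (see \cite{FK}, \cite[Chapter~5]{BCD} and \cite{LR}).

\begin{thm}[Fujita-Kato]\label{thmFK}
Let $v_0$ be a divergence free vector field in $\dH^{\frac12}(\R^3)$. Then $(NS)$ has a unique maximal solution $v$ in $C([0,T^\star[;\dH^{\frac12})\cap L^2_{\rm loc}([0,T^\star[;\dH^{\frac32})$. This solution is continuous from $]0,T^\star[$ to $\dH^s$ for every $s\geq1/2$, and
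\begin{equation}\label{blowupFK}
T^\star<\infty\Longrightarrow\int_0^{T^\star}\|\nabla v(t)\|_{L^2}^4\,dt=\infty.
\end{equation}
\end{thm}

As $L^{\frac32}$ embeds in $\dH^{-\frac12}$, this theorem applies when the initial vorticity belongs to $L^{\frac32}$. For such data, J.-Y. Chemin and P. Zhang \cite{CZ} obtained a scaling invariant criterion which involves a single component of $v$. Our purpose is to give a simple proof of it.

\begin{thm}[Chemin-Zhang]\label{thmCZ}
Assume that $\Omega_0=\nabla\times v_0$ belongs to $L^{\frac32}$, and let $v$ be the solution of Theorem~\ref{thmFK}. If $T^\star$ is finite, then for every $p$ in $]4,6[$ and every unit vector $e$ of $\R^3$,
\[
\int_0^{T^\star}\|v(t)\cdot e\|_{\dH^{\frac12+\frac2p}}^p\,dt=\infty.
\]
\end{thm}

After a rotation, we may take $e=(0,0,1)$. Let $\Lambda$ be the Fourier multiplier of symbol $|\xi_\h|$, where $\xi_\h=(\xi_1,\xi_2)$. Since $|\xi_\h|\leq|\xi|$, Theorem~\ref{thmCZ} is contained in the following statement, which is the one we prove.

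\begin{thm}\label{thmmain}
Let $v$ be as in Theorem~\ref{thmCZ}. If $T^\star$ is finite, then for every $p$ in $]4,8[$,
\[
\int_0^{T^\star}\bigl\|\Lambda^{\frac12+\frac2p}v^3(t)\bigr\|_{L^2}^p\,dt=\infty.
\]
\end{thm}

The proof in \cite{CZ} rests on anisotropic Littlewood-Paley theory and on an end point blow up criterion in Besov spaces. J.-Y. Chemin, P. Zhang and Z. Zhang \cite{CZZ} extended the result to $p$ in $]4,\infty[$ for $\Omega_0$ in $L^{\frac32}\cap L^2$. The work closest to ours is that of B. Han, Z. Lei, D. Li and N. Zhao \cite{HLLZ}, who gave a streamlined proof for all $p$ in $[2,\infty[$. They couple the $L^r(\R^3)$ norm of $\p_1v^2-\p_2v^1$, for $r$ close to $2$, with the $L^2$ norm of $\Lambda^{-\delta}\nabla v^3$. Their argument uses paraproducts, and needs a further continuation criterion in terms of these two unknowns.

Let us also mention the anisotropic criteria of Y. Liu and P. Zhang \cite{LZ}, the Besov refinement of W. Luo, Z. Yin and P. Zheng \cite{LYZ}, and the work of M. Guo, S. Xiong and C. Zhao \cite{GXZ}, who remove the hypothesis on $\Omega_0$ by means of the estimates of \cite{HLLZ}. Criteria on $v^3$ in Lebesgue and Lorentz spaces have been obtained by local energy methods in \cite{CW,WWZ}. We do not aim at the generality of these papers, and we use none of their results.

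Apart from Theorem~\ref{thmFK}, our proof needs only Sobolev embeddings, the boundedness of Riesz transforms, the fractional Leibniz rule and the uniform convexity of $L^{\frac32}$.

\section{Strategy and structure of the proof}

From now on, $v$ is as in Theorem~\ref{thmCZ}, $p$ is fixed in $]4,8[$, and
\begin{equation}\label{defalpha}
\al\eqdef\frac12-\frac2p\in\Bigl]0,\frac14\Bigr[,\quad\hbox{so that}\quad
\frac12+\frac2p=1-\al\andf\frac14-\frac\al2=\frac1p\cdot
\end{equation}
We write $x=(x_\h,x_3)$, $v^\h=(v^1,v^2)$, $\nabla_\h=(\p_1,\p_2)$ and $\Delta_\h=\p_1^2+\p_2^2$. The norms of $L^q_\h$ and $\dH^s_\h$ are taken with respect to $x_\h$ in $\R^2$, and are thus functions of $x_3$.

As in \cite{CZ}, our unknowns are $v^3$ and the two-dimensional vorticity $\om\eqdef\p_1v^2-\p_2v^1$, which satisfies
\begin{equation}\label{eqomega}
\p_t\om+v\cdot\nabla\om-\Delta\om=\p_3v^3\,\om+\p_2v^3\p_3v^1-\p_1v^3\p_3v^2.
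\end{equation}
They determine $v$. Indeed, the divergence free condition gives $|\xi_\h|^2|\widehat v^{\,\h}|^2=|\widehat\om|^2+\xi_3^2|\widehat v^{\,3}|^2$, that is,
\begin{equation}\label{BS}
|\xi_\h|^2|\widehat v(\xi)|^2=|\widehat\om(\xi)|^2+|\xi|^2|\widehat v^{\,3}(\xi)|^2.
\end{equation}

\begin{defi}\label{defX}
For a function $f$ on $\R^3$ and a real number $s$, we set
\[
\|f\|_{\dH^{s,0}}^2\eqdef\|\Lambda^sf\|_{L^2}^2=\int_\R\|f\|_{\dH^s_\h}^2\,dx_3
\andf
\|f\|_X^2\eqdef\int_\R\|f\|_{L^{\frac32}_\h}^2\,dx_3,
\]
and $\|\nabla f\|_X^2\eqdef\sum_k\|\p_kf\|_X^2$. The energy and the dissipation of $v$ are
\[
E\eqdef\|\om\|_X^2+\|\nabla v^3\|_{\dH^{-\frac13,0}}^2
\andf
D\eqdef\|\nabla\om\|_X^2+\|\Delta v^3\|_{\dH^{-\frac13,0}}^2.
\]
\end{defi}

Let us explain this choice. By \eqref{BS}, the $\dH^{\frac23,0}$ norm of $v$ is made of the $\dH^{-\frac13,0}$ norms of $\om$ and of $\nabla v^3$. A direct energy estimate in this space would contain a term which is cubic in $\om$ and free of $v^3$. This term disappears if the $\dH^{-\frac13}_\h$ norm of $\om$ is replaced by the stronger $L^{\frac32}_\h$ norm.

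The use of a Lebesgue exponent less than $2$ for $\om$ is due to \cite{CZ}, the use of subcritical norms to \cite{CZZ,HLLZ}, and the norm on $\nabla v^3$ to \cite{HLLZ}. What is new here, to our knowledge, is that \emph{the exponent is lowered in the horizontal variables only}. Then $\om$ and $\nabla v^3$ have the same vertical integrability, and $E$ and $D$ control the whole of $v$ and $\nabla v$ in the single Hilbert space $\dH^{\frac23,0}$. There is no need to split $v^\h$ into its curl and divergence parts, nor to take fractional derivatives in $x_3$. Each nonlinear term is estimated on a horizontal plane, and then integrated in $x_3$ with two factors in $L^2$ and one in $L^\infty$. This leads to the following two propositions, in which $C$ depends only on $p$.

\begin{prop}\label{propomega}
On $]0,T^\star[$, we have
\[
\frac d{dt}\|\om\|_X^2+\|\nabla\om\|_X^2\leq C\|v^3\|_{\dH^{1-\al,0}}E^{\frac1p}D^{1-\frac1p}.
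\]
\end{prop}

\begin{prop}\label{propv3}
On $]0,T^\star[$, we have
\[
\frac d{dt}\|\nabla v^3\|_{\dH^{-\frac13,0}}^2+2\|\Delta v^3\|_{\dH^{-\frac13,0}}^2
\leq C\|v^3\|_{\dH^{1-\al,0}}E^{\frac1p}D^{1-\frac1p}.
\]
\end{prop}

Their sum is an inequality to which Gronwall's lemma applies. As $E^2D$ dominates $\|v\|_{L^6}^6$, this is enough to exclude blow up.

In the third section, we check that $E$ and $D$ are finite at positive times. The fourth section contains the product laws and the bounds of $v$ in terms of $E$ and $D$. Propositions~\ref{propomega} and~\ref{propv3} are proved in the fifth and sixth sections, and Theorem~\ref{thmmain} in the seventh. We write $a\lesssim b$ for $a\leq Cb$, with $C$ depending only on $p$.

\section{The regularity of the solution at positive times}

The hypothesis on $\Omega_0$ is used only in the following standard lemma.

\begin{lem}\label{lemreg}
For every integer $k\geq0$, $\nabla v$ belongs to $C^1(]0,T^\star[;W^{k,\frac32}(\R^3))$.
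\end{lem}

\begin{proof}
As $\dH^{\frac12}$ embeds in $L^3$, Theorem~\ref{thmFK} shows that $v\cdot\nabla v$ belongs to $L^2_{\rm loc}([0,T^\star[;L^{\frac32})$, and to $C(]0,T^\star[;W^{k,\frac32})$ for every $k$. The vorticity $\Omega=\nabla\times v$ is given by
\[
\Omega(t)=e^{t\Delta}\Omega_0-\int_0^te^{(t-t')\Delta}\,\nabla\times(v\cdot\nabla v)(t')\,dt'.
\]
Let all the derivatives act on the heat kernel when $t'\leq t/2$, and on $v\cdot\nabla v$ when $t'\geq t/2$. We find that $\Omega$ is locally bounded on $]0,T^\star[$ with values in every $W^{k,\frac32}$. By the equation $\p_t\Omega=\Delta\Omega-\nabla\times(v\cdot\nabla v)$, it is continuous, and then $C^1$, with values in these spaces. Finally, $\nabla v$ is obtained from $\Omega$ by Riesz transforms.
\end{proof}

An element of $W^{1,\frac32}(\R^3)$ is a bounded continuous function of $x_3$ with values in $L^{\frac32}_\h$, and so belongs to $X$. Moreover, $L^{\frac32}_\h$ embeds in $\dH^{-\frac13}_\h$, which gives
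\begin{equation}\label{Xembed}
\|f\|_{\dH^{-\frac13,0}}\lesssim\|f\|_X.
\end{equation}
Thus $E$ and $D$ are finite on $]0,T^\star[$. We also note that, at positive times, $v$ belongs to $L^3\cap L^\infty$ and all its derivatives belong to $L^{\frac32}\cap L^\infty$. This justifies the integrations by parts made below.

\section{Some estimates on horizontal planes}

We recall two classical inequalities on $\R^2$. The first one is the Sobolev inequality \cite[Chapter~V]{Stein}: for $1<q<\infty$ and $0\leq\gamma<2/q$,
\begin{equation}\label{sobolev}
\|f\|_{L^r}\leq C\|\Lambda^\gamma f\|_{L^q}\with\frac1r=\frac1q-\frac\gamma2\cdot
\end{equation}
The second one is the fractional Leibniz rule \cite{ChW,GO}: for $0<\kappa<1$, and for $q_i$ and $r_i$ in $]2,\infty[$ such that $1/q_i+1/r_i=1/2$,
\begin{equation}\label{leibniz}
\|\Lambda^\kappa(fg)\|_{L^2}\leq C\bigl(\|\Lambda^\kappa f\|_{L^{q_1}}\|g\|_{L^{r_1}}+\|f\|_{L^{q_2}}\|\Lambda^\kappa g\|_{L^{r_2}}\bigr).
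\end{equation}

\begin{lem}\label{lemprod}
For functions on $\R^2$, we have
\begin{align}
\|fg\|_{\dH^\al}&\lesssim\|f\|_{\dH^{\frac23}}\|\Lambda^\al g\|_{L^3},\label{prod1}\\
\|fg\|_{\dH^{\beta+\al-\frac13}}&\lesssim\|f\|_{\dH^\beta}\|g\|_{\dH^{\frac23+\al}}
\quad\hbox{for}\quad\beta\in\{2/3,1-\al\}.\label{prod2}
\end{align}
\end{lem}

\begin{proof}
Both inequalities have the form $\|fg\|_{\dH^\kappa}\lesssim\|f\|_{\dH^\beta}\|\Lambda^\gamma g\|_{L^q}$, with $\kappa=\beta+\gamma-2/q$. In both cases, $0<\kappa\leq\min(\beta,\gamma)$, $\beta<1$ and $\gamma<2/q$. We apply \eqref{leibniz} with
\[
\frac1{q_1}=\frac12-\frac{\beta-\kappa}2,\quad\frac1{r_1}=\frac1q-\frac\gamma2,\quad
\frac1{q_2}=\frac12-\frac\beta2,\quad\frac1{r_2}=\frac1q-\frac{\gamma-\kappa}2,
\]
and we bound each of the four factors by \eqref{sobolev}.
\end{proof}

\begin{lem}\label{lemv}
We have
\begin{equation}\label{coercive}
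\|v\|_{\dH^{\frac23,0}}^2\lesssim E\andf\|\nabla v\|_{\dH^{\frac23,0}}^2\lesssim D,
\end{equation}
and, for $\sigma$ in $[0,1/2]$,
\begin{equation}\label{tracev}
\sup_{x_3}\|v\|_{\dH^{\frac23+\sigma}_\h}\lesssim E^{\frac14-\frac\sigma2}D^{\frac14+\frac\sigma2}.
\end{equation}
\end{lem}

\begin{proof}
Multiplying \eqref{BS} by $|\xi_\h|^{-\frac23}$ or by $|\xi|^2|\xi_\h|^{-\frac23}$, integrating and using \eqref{Xembed}, we get \eqref{coercive}. Next, the derivative of $\|v\|_{\dH^{\frac23+\sigma}_\h}^2$ with respect to $x_3$ is $2\int\Lambda^{\frac23+2\sigma}v\cdot\Lambda^{\frac23}\p_3v\,dx_\h$. Hence, by the Cauchy-Schwarz inequality and interpolation,
\[
\sup_{x_3}\|v\|_{\dH^{\frac23+\sigma}_\h}^2
\leq2\|v\|_{\dH^{\frac23+2\sigma,0}}\|\p_3v\|_{\dH^{\frac23,0}}
\leq2\|v\|_{\dH^{\frac23,0}}^{1-2\sigma}\|\nabla v\|_{\dH^{\frac23,0}}^{1+2\sigma}.
\]
Together with \eqref{coercive}, this gives \eqref{tracev}.
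\end{proof}

\section{Proof of the estimate for the two-dimensional vorticity}

The multiplier associated with the norm of $X$ is
\[
J\eqdef N^{\frac12}\sgn(\om)|\om|^{\frac12}\with N(t,x_3)\eqdef\|\om\|_{L^{\frac32}_\h}.
\]
Writing $N^2=\bigl(\int|\om|^{\frac32}dx_\h\bigr)^{\frac43}$, we see that, for $\p=\p_t$ or $\p=\p_3$,
\begin{equation}\label{propJ}
\|J\|_{L^3_\h}=N,\qquad\int_{\R^2}\om J\,dx_\h=N^2\andf\p(N^2)=2\int_{\R^2}\p\om\,J\,dx_\h.
\end{equation}
In particular, $|\p_3(N^2)|\leq2N\|\p_3\om\|_{L^{\frac32}_\h}$. This computation is not specific to $\om$, and after integration in $x_3$ it gives
\begin{equation}\label{traceX}
\sup_{x_3}\|f\|_{L^{\frac32}_\h}^2\leq2\|f\|_X\|\p_3f\|_X\quad\hbox{for $f$ in $W^{2,\frac32}(\R^3)$}.
\end{equation}

We need two lemmas on $J$. The first one deals with the viscous term.

\begin{lem}\label{lemvisc}
We have $\displaystyle\int_{\R^3}\Delta\om\,J\,dx\leq-\frac12\|\nabla\om\|_X^2$.
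\end{lem}

\begin{proof}
The uniform convexity inequality of \cite{BCL} states that, for $1<r\leq2$,
\[
\|f\|_{L^r}^2+(r-1)\|g\|_{L^r}^2\leq\frac12\bigl(\|f+g\|_{L^r}^2+\|f-g\|_{L^r}^2\bigr).
\]
Let $(e_k)$ be the canonical basis of $\R^3$. For $\varepsilon>0$, we define $f$ and $g$ by $f\pm g=\om(\cdot\pm\varepsilon e_k)$. We apply the above inequality in $L^{\frac32}_\h$ and integrate in $x_3$. As the norm of $X$ is translation invariant, we get $\|f\|_X^2+\frac12\|g\|_X^2\leq\|\om\|_X^2$. By \eqref{propJ} and H\"older's inequality, it follows that
\[
\int_{\R^3}2(f-\om)J\,dx\leq2\|f\|_X\|\om\|_X-2\|\om\|_X^2\leq\|f\|_X^2-\|\om\|_X^2\leq-\frac12\|g\|_X^2.
\]
When $\varepsilon$ tends to $0$, $2(f-\om)/\varepsilon^2$ and $g/\varepsilon$ tend in $X$ to $\p_k^2\om$ and $\p_k\om$. It remains to divide by $\varepsilon^2$, pass to the limit and sum over $k$.
\end{proof}

The second lemma gives some horizontal regularity to $J$. As in \cite{CZ}, it comes from finite differences and the H\"older continuity of the power function.

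\begin{lem}\label{lemJ}
We have $\displaystyle\sup_{x_3}\|\Lambda^\al J\|_{L^3_\h}\lesssim E^{\frac1p}D^{\frac12-\frac1p}$.
\end{lem}

\begin{proof}
We may assume that $\om$ is not identically zero, and set $\ell\eqdef(E/D)^{\frac12}$. For $y$ in $\R^2$, let $\delta_yf\eqdef f(x_\h+y,x_3)-f(x_\h,x_3)$. We have
\[
\|\delta_y\om\|_X\lesssim\min\bigl(E^{\frac12},|y|D^{\frac12}\bigr)=E^{\frac12}\min(1,|y|/\ell)
\andf\|\p_3\delta_y\om\|_X\leq2D^{\frac12}.
\]
Thus \eqref{traceX}, applied to $\om$ and to $\delta_y\om$, gives for every $x_3$
\[
N\lesssim(ED)^{\frac14}\andf\|\delta_y\om\|_{L^{\frac32}_\h}\lesssim(ED)^{\frac14}\min(1,|y|/\ell)^{\frac12}.
\]
As $N$ does not depend on $x_\h$, we have $|\delta_yJ|\lesssim N^{\frac12}|\delta_y\om|^{\frac12}$ pointwise. Therefore
\[
\|\delta_yJ\|_{L^3_\h}\lesssim N^{\frac12}\|\delta_y\om\|_{L^{\frac32}_\h}^{\frac12}\lesssim(ED)^{\frac14}\min(1,|y|/\ell)^{\frac14}.
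\]
We now use the formula $\Lambda^\al J=-c_\al\int_{\R^2}\delta_yJ\,|y|^{-2-\al}dy$. Since $0<\al<1/4$, the integral converges absolutely in $L^3_\h$, and
\[
\|\Lambda^\al J\|_{L^3_\h}\lesssim(ED)^{\frac14}\ell^{-\al}=E^{\frac14-\frac\al2}D^{\frac14+\frac\al2}.
\]
By \eqref{defalpha}, the lemma is proved.
\end{proof}

\begin{proof}[Conclusion of the proof of Proposition~\ref{propomega}]
We multiply \eqref{eqomega} by $J$ and integrate. Since $\om J=N^{\frac12}|\om|^{\frac32}$ and $\p_1v^1+\p_2v^2=-\p_3v^3$, the horizontal transport term is
\[
\int_{\R^2}(v^\h\cdot\nabla_\h\om)J\,dx_\h=\frac23\int_{\R^2}v^\h\cdot\nabla_\h(\om J)\,dx_\h=\frac23\int_{\R^2}\p_3v^3\,\om J\,dx_\h.
\]
By \eqref{propJ} and Lemma~\ref{lemvisc}, we obtain
\begin{equation}\label{energyomega}
\begin{split}
&\frac12\frac d{dt}\|\om\|_X^2+\frac12\|\nabla\om\|_X^2\leq F_1+F_2\with\\
&F_1\eqdef\int_{\R^3}\Bigl(\frac13\p_3v^3\,\om-v^3\p_3\om\Bigr)J\,dx\andf\\
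&F_2\eqdef\int_{\R^3}\bigl(\p_2v^3\p_3v^1-\p_1v^3\p_3v^2\bigr)J\,dx.
\end{split}
\end{equation}

In $F_1$, we remove the derivative from $v^3$. Where $N$ is positive, we have $|\p_3N|\leq\|\p_3\om\|_{L^{\frac32}_\h}$, and so
\[
\p_3(\om J)=GJ\with G\eqdef\frac32\p_3\om+\frac{\p_3N}{2N}\,\om\andf\|G\|_{L^{\frac32}_\h}\leq2\|\p_3\om\|_{L^{\frac32}_\h}.
\]
At a zero of $N$, the norm $\|\om J\|_{L^1_\h}=N^2$ vanishes to second order, so that $\p_3(\om J)=GJ$ holds with $G=0$. Hence $\om J$ is a $C^1$ function of $x_3$ with values in $L^1_\h$, and
\[
F_1=-\int_{\R^3}v^3\Bigl(\frac13G+\p_3\om\Bigr)J\,dx.
\]
On each horizontal plane, we use H\"older's inequality with $\frac\al2+\frac23+\bigl(\frac13-\frac\al2\bigr)=1$, and then \eqref{sobolev} for $v^3$ and for $J$. This gives
\[
|F_1|\lesssim\int_\R\|v^3\|_{\dH^{1-\al}_\h}\|\p_3\om\|_{L^{\frac32}_\h}\|\Lambda^\al J\|_{L^3_\h}\,dx_3.
\]

For $F_2$, the duality between $\dH^{-\al}_\h$ and $\dH^\al_\h$ and the product law \eqref{prod1} give
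\[
|F_2|\lesssim\int_\R\|\nabla_\h v^3\|_{\dH^{-\al}_\h}\|J\p_3v^\h\|_{\dH^\al_\h}\,dx_3
\lesssim\int_\R\|v^3\|_{\dH^{1-\al}_\h}\|\p_3v\|_{\dH^{\frac23}_\h}\|\Lambda^\al J\|_{L^3_\h}\,dx_3.
\]
By the Cauchy-Schwarz inequality in $x_3$, \eqref{coercive} and Lemma~\ref{lemJ}, we infer that
\[
|F_1|+|F_2|\lesssim\|v^3\|_{\dH^{1-\al,0}}\,D^{\frac12}\,E^{\frac1p}D^{\frac12-\frac1p}.
\]
Inserting this in \eqref{energyomega} proves the proposition.
\end{proof}

\section{Proof of the estimate for the vertical velocity}

To avoid computing the pressure, we test $(NS)$ against the divergence free vector field
\[
\Phi\eqdef\Lambda^{-\frac23}\bigl(\nabla_\h\p_3v^3,-\Delta_\h v^3\bigr),
\quad\hbox{that is,}\quad
\widehat\Phi=|\xi_\h|^{-\frac23}\bigl(-\xi_3\xi_\h,|\xi_\h|^2\bigr)\widehat v^{\,3}.
\]
It belongs to $L^2$ together with all its derivatives. If $u$ is divergence free, then $\xi_\h\cdot\widehat u^{\,\h}=-\xi_3\widehat u^{\,3}$, and thus
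\[
\widehat u\cdot\overline{\widehat\Phi}=|\xi_\h|^{-\frac23}|\xi|^2\,\widehat u^{\,3}\,\overline{\widehat v^{\,3}}.
\]
Taking $u=\p_tv-\Delta v$, we get
\begin{equation}\label{energyv3}
\frac12\frac d{dt}\|\nabla v^3\|_{\dH^{-\frac13,0}}^2+\|\Delta v^3\|_{\dH^{-\frac13,0}}^2
=\sum_{i,j=1}^3\int_{\R^3}v^iv^j\p_i\Phi^j\,dx=Q_1+Q_2,
\end{equation}
where $Q_1$ gathers the terms in which $i$ or $j$ equals $3$, and $Q_2$ the others.

Each term of $Q_1$ contains the factor $v^3$. By duality and \eqref{prod2} with $\beta=1-\al$,
\[
|Q_1|\lesssim\int_\R\|v^3v\|_{\dH^{\frac23}_\h}\|\nabla\Phi\|_{\dH^{-\frac23}_\h}\,dx_3
\lesssim\|v^3\|_{\dH^{1-\al,0}}\|\nabla\Phi\|_{\dH^{-\frac23,0}}\sup_{x_3}\|v\|_{\dH^{\frac23+\al}_\h}.
\]
As $|\widehat\Phi|=|\xi_\h|^{\frac13}|\xi|\,|\widehat v^{\,3}|$, we have $\|\nabla\Phi\|_{\dH^{-\frac23,0}}=\|\Delta v^3\|_{\dH^{-\frac13,0}}\leq D^{\frac12}$.

In $Q_2$, the factor $v^3$ is provided by $\Phi$. For $i$ and $j$ in $\{1,2\}$, we have $\p_i\Phi^j=\p_3\Lambda^{-\frac23}\p_i\p_jv^3$. An integration by parts in $x_3$ gives
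\[
Q_2=-2\sum_{i,j=1}^2\int_{\R^3}v^i\,\p_3v^j\,\Lambda^{-\frac23}\p_i\p_jv^3\,dx.
\]
The $\dH^{-\frac13-\al}_\h$ norm of $\Lambda^{-\frac23}\p_i\p_jv^3$ is at most $\|v^3\|_{\dH^{1-\al}_\h}$. By duality and \eqref{prod2} with $\beta=2/3$,
\[
|Q_2|\lesssim\int_\R\|v^3\|_{\dH^{1-\al}_\h}\|v\otimes\p_3v\|_{\dH^{\frac13+\al}_\h}\,dx_3
\lesssim\|v^3\|_{\dH^{1-\al,0}}\|\p_3v\|_{\dH^{\frac23,0}}\sup_{x_3}\|v\|_{\dH^{\frac23+\al}_\h}.
\]

Lemma~\ref{lemv} with $\sigma=\al$ and \eqref{defalpha} now yield
\[
|Q_1|+|Q_2|\lesssim\|v^3\|_{\dH^{1-\al,0}}\,D^{\frac12}\,E^{\frac1p}D^{\frac12-\frac1p}.
\]
With \eqref{energyv3}, this proves Proposition~\ref{propv3}.\qed

\section{The closure of the estimates and the proof of the blow up criterion}

Let us assume that $T^\star$ is finite and that $\|v^3\|_{\dH^{1-\al,0}}^p$ is integrable on $[0,T^\star[$. Adding Propositions~\ref{propomega} and~\ref{propv3} and using Young's inequality, we get
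\[
\frac{dE}{dt}+\frac12D\leq C\|v^3\|_{\dH^{1-\al,0}}^pE.
\]
By Gronwall's lemma, $E$ is bounded and $D$ is integrable on $I\eqdef[T^\star/2,T^\star[$. As $\dH^{\frac23}_\h$ embeds in $L^6_\h$, Lemma~\ref{lemv} with $\sigma=0$ gives
\[
\|v\|_{L^6}^6\lesssim\|v\|_{\dH^{\frac23,0}}^2\sup_{x_3}\|v\|_{\dH^{\frac23}_\h}^4\lesssim E^2D.
\]
Thus $v$ belongs to $L^6(I;L^6)$, and hence to $L^4(I;L^6)$.

This is the classical Ladyzhenskaya-Prodi-Serrin condition, and we conclude in the usual way. Testing $(NS)$ against $-\Delta v$ gives
\[
\frac12\frac d{dt}\|\nabla v\|_{L^2}^2+\|\Delta v\|_{L^2}^2
\leq\|v\|_{L^6}\|\nabla v\|_{L^3}\|\Delta v\|_{L^2}
\lesssim\|v\|_{L^6}\|\nabla v\|_{L^2}^{\frac12}\|\Delta v\|_{L^2}^{\frac32},
\]
whence $\frac d{dt}\|\nabla v\|_{L^2}^2\lesssim\|v\|_{L^6}^4\|\nabla v\|_{L^2}^2$. So $\|\nabla v\|_{L^2}$ is bounded on $I$. Its fourth power is also integrable on $[0,T^\star/2]$, by interpolation between $L^\infty_t(\dH^{\frac12})$ and $L^2_t(\dH^{\frac32})$. This contradicts \eqref{blowupFK}. Theorem~\ref{thmmain} is proved, and with it Theorem~\ref{thmCZ}.\qed

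\end{document}
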